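# The exponential decay law in non-relativistic QED with optimal error and without the Golden Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an atom coupled with strength $g$ to a massless field, in Nelson's model or in the standard model of non-relativistic QED, we prove that the survival amplitude of a bound-state level is an exponential up to an error $O(g^2)$, uniformly in time. The order $g^2$ is optimal. The level may be degenerate, and neither Fermi's Golden Rule nor analyticity is assumed. For dilation-analytic models we identify the exponent. For a simple level it is the resonance eigenvalue, and in general it is the second-order level-shift matrix up to $O(g^4)$.

## 1. Introduction and results

### The model

Let $\mathcal H=\mathcal H_p\otimes\mathcal F$. Here $\mathcal H_p$ is $L^2(\mathbb R^{3N})$ tensored with a finite-dimensional spin space, and $\mathcal F$ is the bosonic Fock space, with vacuum projection $P_\Omega$. The variable $k$ includes the polarization index if there is one. Put $\omega=|k|$, $H_f=\int\omega\,a^*(k)a(k)\,dk$ and $\phi(u)=\int(u(k)a^*(k)+u(k)^*a(k))\,dk$. The Hamiltonian is

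$$H=\sum_{j=1}^N\frac{(p_j+gA(x_j))^2}{2m_j}+V(x)+H_f+g\sum_{j=1}^N\phi(e^{-ik\cdot x_j}b_j),$$

$$A(y)=\phi\big(e^{-ik\cdot y}\chi\,\omega^{-1/2}\epsilon\big),\qquad b_j=\chi\,\omega^{\mu-1/2}\kappa_j,\qquad \mu>0 .$$

The vector $\epsilon(k)\in\mathbb R^3$ and the spin matrices $\kappa_j(k)$ are bounded, measurable and homogeneous of degree zero, and $k\cdot\epsilon(k)=0$. Nelson's model is the case $\epsilon=0$, $\kappa_j=1$. In QED, $\epsilon$ is the polarization vector, and either $\kappa_j=0$ or, with the Zeeman term, $\mu=1$.

Write $H=H_0+W$, where $H_0=H_p+H_f$, $H_p=\sum_j p_j^2/2m_j+V$ and $W=gW_1+g^2W_2$. We use the following hypotheses.

* **(H1)** $V$ is real, and $H_p$ is self-adjoint on $D(p^2)$ and bounded below. The number $E<\inf\sigma_{\rm ess}(H_p)$ is an eigenvalue of $H_p$ of multiplicity $n$.
* **(H2)** $\chi$ is real and $C^3$ along rays, with $|(\omega\partial_\omega)^m\chi|\le C_M\langle\omega\rangle^{-M}$ for $m\le3$ and all $M$.
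* **(H3)** $V(e^\theta x)(1+p^2)^{-1}$ and $\chi(e^{-\theta}k)$ continue analytically to a disc around $\theta=0$, on which $|\chi(e^{-\theta}k)-\chi(k)|\le C_M\,\omega\langle\omega\rangle^{-M}$ for all $M$.

Hypothesis (H3) consists of assumptions (A) and (B) of [1], with explicit bounds on the cutoff. Coulomb atoms with a Gaussian cutoff satisfy all three hypotheses.

Let $P=\mathbf 1_{\{E\}}(H_p)\otimes P_\Omega$. The survival amplitude is the $n\times n$ matrix

$$U(t)=Pe^{-itH}P\quad\text{on }\operatorname{Ran}P .$$

### Previous results

Upper bounds on survival amplitudes are due to Bach, Fröhlich and Sigal [5] and to Mück [12]. To my knowledge, the best time-uniform approximations of $U(t)$ in these models are the following two. Both assume dilation analyticity and Fermi's Golden Rule.

* Abou Salem, Faupin, Fröhlich and Sigal [1, Theorem 1.1] prove for $n=1$ that $U(t)=e^{-it\lambda_g}+O(g^\alpha)$, where $\lambda_g$ is the resonance. They obtain $\alpha=2/3$ for QED and $\alpha=\frac{2+4\mu}{5+2\mu}<2$ for Nelson's model. They expect an extension to cases where the Golden Rule fails but $\operatorname{Im}\lambda_g<0$.
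* Hasler, Herbst and Huber [8, Theorem 1] allow $n>1$ in QED. They use a second-order generator and obtain the error $O(g^\alpha)$ for $\alpha<1/3$. They ask for time decay estimates when the Golden Rule matrix has a kernel, as it does for the $2s$ state of hydrogen.

For the related transition probabilities, Amour and Nourrigat [2] obtain a time-uniform error $O(g)$ in an infrared-regularized dipole model, again under the Golden Rule.

The error $O(g^2)$ is known when the eigenvalue of the dilated Hamiltonian is isolated (Hunziker [9]). It is also known for a simple eigenvalue whose reduced resolvent is sufficiently smooth in norm (see [7, Section 2]). These results do not apply here, because $E$ is the threshold of a branch of continuous spectrum.

### New results

Throughout, $g>0$ is sufficiently small, and constants do not depend on $g$ or on time.

**Theorem 1.** *Assume* (H1) *and* (H2). *There is an operator $h_g$ on $\operatorname{Ran}P$ such that*

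$$\sup_{t\ge0}\|U(t)-e^{-ith_g}\|\le Cg^2. \tag{1.1}$$

*If $W_1P\ne0$, there is $c>0$ such that $\sup_{t\ge0}\|U(t)-e^{-ith}\|\ge cg^2$ for every operator $h$ on $\operatorname{Ran}P$.*

The condition $W_1P\neq0$ holds in both models if $\chi$ has a nonzero limit at $0$. Indeed, as $k\to0$ along a ray, the one-boson function $W_1(\psi\otimes\Omega)$ is asymptotic to a nonzero multiple of $\omega^{\mu-1/2}\psi$ in Nelson's model, and of $\omega^{-1/2}\epsilon\cdot\sum_jp_j\psi/m_j\neq0$ in QED.

Under (H3), let $H(\theta)$ be the dilated Hamiltonian, with $\theta=i\vartheta$ and $\vartheta>0$ small and fixed.

**Theorem 2.** *Assume* (H1)–(H3) *and $n=1$. In a fixed neighbourhood of $E$, the spectrum of $H(\theta)$ has a unique point $\lambda_g$ minimizing $\operatorname{Re}(e^\theta z)$. This point is an eigenvalue of $H(\theta)$, it tends to $E$ as $g\to0$, it satisfies $\operatorname{Im}\lambda_g\le0$, and*

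$$\sup_{t\ge0}|U(t)-e^{-it\lambda_g}|\le Cg^2 .$$

The resonance in [1] is the eigenvalue of $H(\theta)$ at the apex of a narrow wedge, with direction $e^{-\theta}$, that contains the spectrum near $E$ (see [1, Section 6] and [4, 14]). It therefore equals $\lambda_g$. Thus Theorem 2 is the main theorem of [1] with the optimal exponent $\alpha=2$ in both models, and with no assumption on $\operatorname{Im}\lambda_g$.

**Theorem 3.** *Assume* (H1)–(H3), *with $n$ arbitrary. The limit*

$$Z=\lim_{y\downarrow0}Z(y),\qquad Z(y)=PW_1(H_0-E-iy)^{-1}W_1P-PW_2P,$$

*exists, and $h_g=E-g^2Z+O(g^4)$. Consequently*

$$\|U(t)-e^{-it(E-g^2Z)}\|\le C(g^2+g^4t),\qquad t\ge0 .$$

*If all eigenvalues of $Z$ have positive imaginary part, the term $g^4t$ can be omitted.*

The proofs also apply on the antisymmetric subspace for identical particles. The upper bounds are uniform in $\beta\in(0,1]$ if $e^{-ik\cdot x}$ is replaced by $e^{-i\beta k\cdot x}$, with $Z$ then depending on $\beta$. This covers the scaling used in [8].

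In particular, Theorem 1 gives an exponential law at all times for the whole $2s$–$2p$ level of hydrogen. We do not compute the widths that vanish at second order.

**Method.** Unitarity and an exact formula for $1-P_\Omega$ show that $U(t+s)=U(t)U(s)+O(g^2)$, uniformly in $t,s\ge0$ (Section 3). Every such matrix function is uniformly close to a semigroup (Section 2). Complex dilations are needed only to identify the generator (Sections 4–6).

## 2. Approximate semigroups are close to semigroups

The next statement belongs to the theory of approximately multiplicative maps; see Johnson [10] and Kazhdan [11]. We need a bound linear in $\varepsilon$ for non-normal matrices, and we prove it directly.

**Proposition 4.** *Let $U:[0,\infty)\to M_n(\mathbb C)$ be continuous, with $U(0)=1$, $\|U(t)\|\le1$ and*

$$\|U(t+s)-U(t)U(s)\|\le\varepsilon\qquad(t,s\ge0).$$

*Then $\sup_{t\geq0}\|U(t)-e^{-ith}\|\le C_n\varepsilon$ for some matrix $h$, where $C_n$ depends only on $n$.*

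*Proof.* We may assume that $\varepsilon$ is small in terms of $n$, since otherwise $h=0$ works. In Steps 1 and 2 we also assume that $\|U(t)\|\le e^{-\eta t}$ for some $\eta>0$. No constant will depend on $\eta$.

**Step 1: an approximate common eigenvector.** For $\operatorname{Im}z>0$ let $F(z)=i\int_0^\infty e^{itz}U(t)\,dt$. With spr denoting the spectral radius, put

$$\mathcal Z=\{z:\ \operatorname{Im}z\cdot\operatorname{spr}F(z)\ge\tfrac12\}.$$

This set is nonempty, since $yF(iy)\to i$ as $y\to\infty$. It lies in $\{\operatorname{Im}z\ge\eta\}$ and is closed. By the Riemann–Lebesgue lemma, its intersection with each horizontal strip is bounded. Hence it contains a point $z$ of minimal imaginary part $y>0$.

Choose a unit vector $v$ and $\lambda\in\mathbb C$ with

$$(\lambda-z)F(z)v=v,\qquad|\lambda-z|\le2y .$$

For a bounded continuous vector-valued function $b$, define

$$(\mathcal Ab)(t)=i(\lambda-z)\int_0^\infty e^{isz}b(t+s)\,ds,\qquad r=b-\mathcal Ab .$$

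Then $\|\mathcal Ab\|_\infty\le2\|b\|_\infty$. Differentiating and then solving the resulting equation gives

$$(\mathcal Ab)'=-i\lambda\,\mathcal Ab-i(\lambda-z)r, \tag{2.1}$$

$$b(t)=r(t)+e^{-it\lambda}(\mathcal Ab)(0)-i(\lambda-z)\int_0^te^{-i(t-u)\lambda}r(u)\,du. \tag{2.2}$$

Take $b(t)=U(t)v$. Then $(\mathcal Ab)(0)=v$, and the approximate semigroup law gives $\|r\|_\infty\le2\varepsilon$. The Laplace transform of (2.1) yields

$$\|(\lambda-w)F(w)v-v\|\le2\varepsilon\,\frac{|z-w|}{\operatorname{Im}w}\qquad(\operatorname{Im}w>0). \tag{2.3}$$

We claim that $\operatorname{Im}\lambda\le-y/4$. If $\operatorname{Im}\lambda\ge y/2$, then $w=\lambda$ in (2.3) gives $1\le8\varepsilon$, which is false.

If $-y/4<\operatorname{Im}\lambda<y/2$, take $w=\operatorname{Re}\lambda+iy/2$ and $B=(\lambda-w)F(w)$. Then $\|B\|\le3/2$. Also $\operatorname{spr}B\le3/4$, because $w\notin\mathcal Z$. By (2.3), $\|(1-B)v\|\le12\varepsilon$. Comparing eigenvalues with singular values, we get

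$$4^{-n}\le|\det(1-B)|\le12\varepsilon\,(5/2)^{n-1},$$

which is false for small $\varepsilon$. This proves the claim.

The integral operator in (2.2) therefore has norm at most $8$ on bounded functions, and

$$\|U(t)v-e^{-it\lambda}v\|\le18\varepsilon. \tag{2.4}$$

**Step 2: induction on $n$.** Estimate (2.4) settles $n=1$. For $n>1$, write $U$ in blocks with respect to $\mathbb Cv\oplus v^\perp$. Let $b(t)$ now be the upper right block and $U_1(t)$ the lower right block.

By (2.4), $U_1$ satisfies the hypotheses with $19\varepsilon$ in place of $\varepsilon$. By induction, $U_1(t)=e^{-ith_1}+O(\varepsilon)$. The upper right block of the semigroup law then reads

$$b(s+t)=e^{-is\lambda}b(t)+b(s)e^{-ith_1}+O(\varepsilon).$$

Multiply by $i(\lambda-z)e^{isz}$ and integrate over $s$. With $c=(\mathcal Ab)(0)$, this gives $r(t)=-ce^{-ith_1}+O(\varepsilon)$. By (2.2), $b=b_0+O(\varepsilon)$, where

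$$b_0(t)=-ce^{-ith_1}+e^{-it\lambda}c+i(\lambda-z)\int_0^te^{-i(t-u)\lambda}c\,e^{-iuh_1}du .$$

We have $b_0(0)=0$ and $ib_0'=\lambda b_0+c(z-h_1)e^{-ith_1}$. Thus $b_0(t)$ is the upper right block of $e^{-ith}$ for

$$h=\begin{pmatrix}\lambda&c(z-h_1)\\0&h_1\end{pmatrix}.$$

Hence $U(t)=e^{-ith}+O(\varepsilon)$.

**Step 3: removing the decay assumption.** Apply the result to $e^{-\eta t}U(t)$ to obtain matrices $h_\eta$. For small $\varepsilon$ there is $t_0>0$, independent of $\eta\le1$, such that $\|e^{-ith_\eta}-1\|\le1/2$ on $[0,t_0]$. The identity

$$-ih_\eta\int_0^{t_0}e^{-ith_\eta}dt=e^{-it_0h_\eta}-1$$

then gives $\|h_\eta\|\le1/t_0$. Any limit point of $h_\eta$ as $\eta\to0$ has the required property. ∎

## 3. Proof of Theorem 1

Put $\Lambda=1+p^2+H_f$, $\nu=\min(\mu,1/4)$ and $R(z)=(H-z)^{-1}$. We use the standard bounds

$$\|a(u)\varphi\|\le\|\omega^{-1/2}u\|\,\|H_f^{1/2}\varphi\|,\qquad\|a^*(u)\varphi\|\le\|\omega^{-1/2}u\|\,\|H_f^{1/2}\varphi\|+\|u\|\,\|\varphi\|, \tag{3.1}$$

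and their quadratic versions [4, 5]. They give $\|W\Lambda^{-1}\|\le Cg$, so $H$ is self-adjoint on $D(\Lambda)$.

Choose $\delta>0$ so that $E$ is the only spectral point of $H_p$ in $[E-3\delta,E+3\delta]$. Fix $f\in C_c^\infty((E-2\delta,E+2\delta))$ with $0\le f\le1$ and $f=1$ on $[E-\delta,E+\delta]$. The Helffer–Sjöstrand formula reads

$$f(H)=\frac1\pi\int\bar\partial\tilde f(z)R(z)\,d^2z,$$

where $\tilde f$ has compact support and $\bar\partial\tilde f=O(|\operatorname{Im}z|^M)$ for all $M$.

**Lemma 5.**

1. *For $m=0,\dots,3$ and nonreal $z$ in a bounded set, $\|\Lambda\langle x\rangle^mR(z)\langle x\rangle^{-m}\|\le C|\operatorname{Im}z|^{-m-1}$.*
2. *$\|\Lambda\langle x\rangle^3f(H)\|\le C$.*
3. *$\|(P_\Omega-P)f(H)\|\le Cg$, and $U(t)=Pe^{-itH}f(H)^mP+O(g^2)$ for $m=1,2$.*

*Proof.* (1) The case $m=0$ is clear. For $w=\langle x\rangle^m\langle\eta x\rangle^{-m}$ we have $\|[H,w]\varphi\|\le C\|\Lambda\langle x\rangle^{m-1}\varphi\|$, uniformly in $0<\eta\le1$. Use $wR=Rw+R[H,w]R$, induct on $m$, and let $\eta\to0$.

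(2) Let $\Pi_\le=\mathbf 1(H_p\le E)\otimes1$. Eigenfunctions for discrete eigenvalues of $H_p$ decay exponentially [13, XIII.11], so $\langle x\rangle^3\Pi_\le$ is bounded. For a large fixed $L$ we have $H_0+L\Pi_\le\ge E+3\delta$. Hence $H'=H+L\Pi_\le\ge E+2\delta$ and $f(H')=0$. Insert

$$R(z)-(H'-z)^{-1}=LR(z)\Pi_\le(H'-z)^{-1}$$

in the Helffer–Sjöstrand formula and use (1).

(3) The same formula gives $f(H)-f(H_0)=O(g)$, and $(P_\Omega-P)f(H_0)=0$. The second claim follows from $0\le1-f(H)^m\le\delta^{-2}(H-E)^2$ and $\|(H-E)P\|=\|WP\|\le Cg$. ∎

For $\mathcal H$-valued functions of $k$, define

$$|\xi|_\alpha=\max_{m\le3}\ \sup_k\ \omega^{1/2-\alpha}\langle\omega\rangle^4\,\|(\omega\partial_\omega)^m\xi(k)\|.$$

**Lemma 6.** *For $\alpha,\beta\in\{0,\nu\}$ and a bounded operator $B$ independent of $k$,*

$$\Big|\int e^{-i\tau\omega}\langle\xi(k),B\eta(k)\rangle\,dk\Big|\le C\|B\|\,|\xi|_\alpha|\eta|_\beta\,\langle\tau\rangle^{-2-\alpha-\beta}.$$

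*Proof.* Normalize the three norms to $1$. After the angular integration, the integral is $\int_0^\infty e^{-i\tau\omega}q(\omega)\,d\omega$, where $|(\omega\partial_\omega)^mq|\le C\omega^{1+\alpha+\beta}\langle\omega\rangle^{-8}$ for $m\le3$.

Use a smooth dyadic partition of unity. Integrating by parts zero or three times bounds the piece with $\omega\sim2^l$ by

$$C\,2^{l(2+\alpha+\beta)}\langle2^l\rangle^{-8}\min\big(1,|2^l\tau|^{-3}\big).$$

Sum over $l\in\mathbb Z$, using $2+\alpha+\beta<3$. ∎

**Lemma 7.** *Let $\Psi\in\operatorname{Ran}P$ be a unit vector and $\psi_t=e^{-itH}f(H)\Psi$. For every $t\in\mathbb R$,*

$$a(k)\psi_t=g\Big(\xi^0_t(k)+e^{-it\omega}\xi^1_t(k)+\int_0^te^{-iu\omega}\eta_{t,u}(k)\,du\Big), \tag{3.2}$$

*where $|\xi_t^0|_0$, $|\xi^1_t|_0$ and $|\eta_{t,u}|_\nu$ are bounded uniformly in $t$, $u$ and $g$.*

*Proof.* Let $\mathbf a=\chi\omega^{-1/2}\epsilon$ and $v_j=(p_j+gA(x_j))/m_j=i[H,x_j]$. The commutation relations give

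$$a(k)H=(H+\omega)a(k)+gG(k),\qquad G(k)=\sum_je^{-ik\cdot x_j}(\mathbf a\cdot v_j+b_j).$$

The resulting pull-through formulas, valid for almost every $k$, are

$$a(k)R(z)\Psi=-gR(z-\omega)G(k)R(z)\Psi, \tag{3.3}$$

$$a(k)\psi_t=e^{-it(H+\omega)}a(k)\psi_0-ig\int_0^te^{-iu(H+\omega)}G(k)\psi_{t-u}\,du. \tag{3.4}$$

We improve the infrared behaviour of $G$ with the commutator identity used in [5]. Put $X(k)=\mathbf a\cdot\sum_jx_j$ and

$$\widetilde G=G-i[H,X]-i\omega X=\sum_j\Big((e^{-ik\cdot x_j}-1)\,\mathbf a\cdot v_j-i\omega\,\mathbf a\cdot x_j+e^{-ik\cdot x_j}b_j\Big).$$

For $m\le3$ we have $|(\omega\partial_\omega)^m(e^{-ik\cdot x_j}-1)|\le C\omega\langle\omega\rangle^2\langle x\rangle^3$. Hence (H2) gives

$$|G\varphi|_0+|X\varphi|_0+|\widetilde G\varphi|_\nu\le C\|\Lambda\langle x\rangle^3\varphi\|. \tag{3.5}$$

By Lemma 5(2), $t\mapsto\Lambda\langle x\rangle^3\psi_t$ is uniformly bounded and $C^1$. Therefore

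$$e^{-iu(H+\omega)}(G-\widetilde G)\psi_{t-u}=-\frac d{du}\Big(e^{-iu(H+\omega)}X\psi_{t-u}\Big).$$

Substitution in (3.4) gives (3.2) with

$$\xi_t^0=-iX\psi_t,\qquad\xi_t^1=e^{-itH}\big(g^{-1}a(k)+iX\big)\psi_0,\qquad\eta_{t,u}=-ie^{-iuH}\widetilde G\psi_{t-u}.$$

In view of (3.5), it remains to prove $|a(\cdot)\psi_0|_0\le Cg$. For $m\le3$ and bounded $z$,

$$\|(\omega\partial_\omega)^mR(z-\omega)\|\le C\langle\omega\rangle^3|\operatorname{Im}z|^{-4}.$$

The factor $\langle\omega\rangle^3$ is absorbed by the decay of $\chi$. By Lemma 5(1), the right side of (3.3) thus has $|\cdot|_0$-norm at most $Cg|\operatorname{Im}z|^{-8}$. Integrate this bound against $|\bar\partial\tilde f|$. ∎

**Proof of the upper bound in Theorem 1.** Let $\mathcal N$ be the number operator. The key identity is the Fock-space form of the Gaussian covariance representation:

$$1-P_\Omega=\int_0^1\mathcal N r^{\mathcal N-1}\,dr=\int_0^1dr\int dk\ a^*(k)\,r^{\mathcal N}a(k). \tag{3.6}$$

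Let $\psi_t$ and $\psi'_t$ correspond to unit vectors $\Psi,\Psi'\in\operatorname{Ran}P$. By (3.2) they lie in $D(\mathcal N^{1/2})$. For $t,s\ge0$, (3.6) gives

$$\langle\psi'_{-t},(1-P_\Omega)\psi_s\rangle=\int_0^1dr\int dk\ \langle a(k)\psi'_{-t},\,r^{\mathcal N}a(k)\psi_s\rangle .$$

Insert (3.2) on both sides. The left vector carries phases $e^{iv\omega}$ with $v\in[0,t]$, and the right vector carries phases $e^{-iu\omega}$ with $u\in[0,s]$. They combine to $e^{-i(u+v)\omega}$. Since $\|r^{\mathcal N}\|\le1$, Lemma 6 bounds the expression by

$$Cg^2\Big(1+\int_0^\infty\langle u\rangle^{-2-\nu}du+\int_0^\infty\!\!\int_0^\infty\langle u+v\rangle^{-2-2\nu}du\,dv\Big)\le C'g^2 .$$

By Lemma 5(3), also $\langle\psi'_{-t},(P_\Omega-P)\psi_s\rangle=O(g^2)$. Using Lemma 5(3) twice more, we obtain

$$\begin{aligned}\langle\Psi',U(t+s)\Psi\rangle&=\langle\psi'_{-t},\psi_s\rangle+O(g^2)\\&=\langle P\psi'_{-t},P\psi_s\rangle+O(g^2)=\langle\Psi',U(t)U(s)\Psi\rangle+O(g^2).\end{aligned}$$

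Proposition 4 now gives (1.1).

**Proof of the lower bound.** If $\sup_t\|U(t)-e^{-ith}\|=\varepsilon\le1$, then $\|U(2t)-U(t)^2\|\le4\varepsilon$ for all $t\geq0$. On the other hand,

$$U(2t)-U(t)^2=Pe^{-itH}(1-P)e^{-itH}P.$$

Apply Duhamel's formula to both exponentials. Since $e^{-iuH}\to e^{-iuH_0}$ strongly and $PW_1P=0$, for fixed $t$ we get

$$\lim_{g\to0}\frac{U(2t)-U(t)^2}{g^2}=-e^{-2itE}\int_0^t\!\!\int_0^t(W_1P)^*e^{-i(u+v)(H_0-E)}W_1P\,du\,dv .$$

As $t\to0$, the right side has norm $t^2\|W_1P\|^2+o(t^2)$. It is therefore nonzero for some fixed $t>0$, and so $\varepsilon\ge cg^2$. ∎

We record the Laplace transform of (1.1). With $F(z)=P(H-z)^{-1}P$,

$$\|F(z)-(h_g-z)^{-1}\|\le Cg^2/\operatorname{Im}z\qquad(\operatorname{Im}z>0). \tag{3.7}$$

## 4. The dilated Hamiltonian

Assume (H3) from now on. The dilation $x\mapsto e^\theta x$, $k\mapsto e^{-\theta}k$ gives

$$H(\theta)=e^{-2\theta}\sum_j\frac{(p_j+gA^\theta(x_j))^2}{2m_j}+V(e^\theta x)+e^{-\theta}H_f+ge^{-(1+\mu)\theta}\sum_j\phi^\theta(e^{-ik\cdot x_j}b_j).$$

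The superscript $\theta$ means that $\chi(k)$ is replaced by $\chi(e^{-\theta}k)$ in both the creation and the annihilation part. Fix $\theta=i\vartheta$ with $\vartheta>0$ small.

### The particle operator

We use the following standard facts [13, XIII.10–11]. The eigenvalues $\le E$ of $H_p$ remain semisimple eigenvalues of $H_p(\theta)$, with the same multiplicities. Their eigenvectors are dilation analytic, and the dilated eigenvectors decay exponentially. In the half-plane $\operatorname{Re}z\le E+\delta$, outside small discs around these eigenvalues, the resolvent is given by a convergent Neumann series in $H_p(\theta)-H_p$.

Put $K_p=e^\theta(H_p(\theta)-E)$, and let $\Pi$ be its Riesz projection at $0$. The eigenvalues of $H_p$ below $E$ become nonreal eigenvalues of $K_p$. Hence there is $\sigma_0\in(0,1/2)$ such that on the half-strip

$$S=\{\zeta:\ \operatorname{Re}\zeta\le\sigma_0,\ |\operatorname{Im}\zeta|\le\sigma_0\}$$

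we have

$$\|(1+p^2+|\zeta|)(K_p-\zeta)^{-1}(1-\Pi)\|+\|p^2\Pi\|+\|\langle x\rangle\Pi\|\le C. \tag{4.1}$$

The same bounds hold with $K_p^*$ and $\Pi^*$. We write $\Psi_\theta$ for the dilation of $\Psi\in\operatorname{Ran}P$. The map $\Psi\mapsto\Psi_\theta$ is a bijection onto the range of $P_\theta=\Pi\otimes P_\Omega$, and $\langle\Psi'_{\bar\theta},\Psi_\theta\rangle=\langle\Psi',\Psi\rangle$.

### A gauge transformation

We use a variant of Sigal's generalized Pauli–Fierz transformation [14]. We apply it after the dilation, so that it is unitary. Let

$$T=e^{ig\phi(q)},\qquad q(x,k)=\chi(k)\,\omega^{-1}\sum_j\sin(\omega^{1/2}\epsilon\cdot x_j).$$

Then $Tp_jT^*=p_j-g\phi(\nabla_jq)$ and $Ta(k)T^*=a(k)-igq$. These formulas and (3.1) show that $T$ preserves $D(\Lambda)$. Expanding the squares gives

$$K:=e^\theta T(H(\theta)-E)T^*=K_p+H_f+I .$$

The operator $I$ is a finite sum of terms of the forms

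$$g^l\,\Phi\,\partial^\alpha\ \ (l=1,3),\qquad g^2\Phi^2,\qquad g^l\,c(x)\,\partial^\alpha\ \ (l=2,4). \tag{4.2}$$

Here $|\alpha|\le1$, $c$ is bounded, and $\Phi=\int(u_+a^*+u_-a)\,dk$. The form factors $u_\pm(x,k)$ are scalar in the quadratic terms. In all terms they satisfy

$$|u_\pm|\le C\omega^{-1/2}\langle\omega\rangle^{-4}\min(1,\omega^\nu\langle x\rangle),\qquad|\nabla_xu_\pm|\le C\omega^{-1/2}\langle\omega\rangle^{-4}. \tag{4.3}$$

To check (4.3), note that the transformed vector potential has form factors

$$\omega^{-1/2}\epsilon\,\big(\chi(e^{-\theta}k)e^{\mp ik\cdot x_j}-\chi(k)\cos(\omega^{1/2}\epsilon\cdot x_j)\big).$$

By (H3), the bracket is $O(\min(1,\omega^{1/2}\langle x\rangle))$ for $\omega\le1$. The form factors of its divergence, and the form factor $\omega q$ coming from $H_f$, are $O(|\chi|)$. Those coming from $b_j$ are $O(\omega^{\mu-1/2})$. All of them decay rapidly at infinity.

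The Combes formula takes the form

$$\langle\Psi',F(z)\Psi\rangle=e^\theta\big\langle T\Psi'_{\bar\theta},(K-\zeta)^{-1}T\Psi_\theta\big\rangle,\qquad\zeta=e^\theta(z-E). \tag{4.4}$$

It is valid whenever $\operatorname{Im}z>0$ and the ray $\zeta-[0,\infty)$ lies in the resolvent set of $K$. Indeed, it holds far out on the ray by analyticity in $\theta$. It then continues along the ray, on which $\operatorname{Im}z$ stays positive.

### Infrared cutoffs

Let $I_\sigma$ be $I$ with every form factor multiplied by $\mathbf 1(\omega\ge\sigma)$. Let $\mathcal H_\sigma\subset\mathcal H$ be the subspace with no bosons of energy below $\sigma$. Put

$$K_\sigma=(K_p+H_f+I_\sigma)|_{\mathcal H_\sigma},\qquad R_\sigma(\zeta)=(K_\sigma-\zeta)^{-1}.$$

Thus $K_0=K$. Since (4.2) is polynomial in $g$, these operators are also defined for small complex $g$.

For $0\le\sigma'<\sigma\le\sigma_0$, put $\mathcal V=I_{\sigma'}-I_\sigma$, and let $H_{\rm sh}$ be the field energy of the shell $\sigma'\le\omega<\sigma$. On $\mathcal H_{\sigma'}$, the resolvent of $K_{\sigma'}-\mathcal V$ is

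$$R^\circ(\zeta)=R_\sigma(\zeta-H_{\rm sh}).$$

The subspace $\mathcal H_\sigma$ reduces $R^\circ$, and $R^\circ=R_\sigma$ there.

**Lemma 8.** *Let $g\in\mathbb C$ be small, $\zeta\in S$, $d>0$ and $B\ge1$. Suppose that $\|R_\sigma(\zeta-r)\|\le B/(r+d)$ for all $r\in\{0\}\cup[\sigma',\infty)$. Then*

$$\|R^\circ(\zeta)\|\le B/d,\qquad\|\mathcal VR^\circ(\zeta)\|\le C|g|B\sigma^\nu(1+\sigma/d).$$

*Proof.* The first bound follows from the spectral theorem for $H_{\rm sh}$.

Let $\Phi_{\rm sh}$ be the part of a field $\Phi$ supported in the shell. By (3.1), (4.3) and $a(k)H_f=(H_f+\omega)a(k)$, for $m,\beta\in\{0,1\}$ we have

$$\|(H_f+1)^{m/2}\Phi_{\rm sh}\varphi\|\le C\sigma^{1/2+\beta\nu}\|(H_{\rm sh}+\sigma)^{1/2}(H_f+1)^{m/2}\langle x\rangle^\beta\varphi\|.$$

The quadratic terms of $\mathcal V$ are $g^2(\Phi_{\sigma'}+\Phi_\sigma)\Phi_{\rm sh}$. Hence

$$\|\mathcal V\varphi\|\le C|g|\sigma^{1/2}\|\Lambda\varphi\|,\qquad\|\mathcal V\varphi\|\le C|g|\sigma^{1/2+\nu}\|(H_{\rm sh}+\sigma)^{1/2}\Lambda^{1/2}\langle x\rangle\varphi\|. \tag{4.5}$$

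Let $\widetilde R=(K_p+\Pi+H_f+I_\sigma-\zeta)^{-1}$ on $\mathcal H_{\sigma'}$. By (4.1) and a Neumann series, this resolvent exists and $\|\Lambda\widetilde R\|\le C$. Commuting with $\langle x\rangle$ as in Lemma 5(1) gives $\|\Lambda\langle x\rangle\widetilde R\,\Pi\|\le C$.

Now $R^\circ=\widetilde R+\widetilde R\,\Pi R^\circ$, and all these operators commute with $H_{\rm sh}$. Apply the two bounds in (4.5) to the two summands:

$$\|\mathcal VR^\circ\|\le C|g|\sigma^{1/2}+C|g|\sigma^{1/2+\nu}\sup_{r\ge0}\frac{B(r+\sigma)^{1/2}}{r+d}.$$

The claim follows from $\sigma^{1/2}(r+\sigma)^{1/2}/(r+d)\le1+\sigma/d$. ∎

We will also use the elementary inequality

$$|w-r|\ge(|w|+r)/9\qquad\text{if }\operatorname{Re}w\le3\sigma/4\text{ and }r\in\{0\}\cup[\sigma,\infty). \tag{4.6}$$

## 5. Proof of Theorem 2

We remove the infrared cutoff shell by shell, following Pizzo's method as applied to resonances in [3]. The aim is the sharp estimate (5.4). Write $S(w,a)=\{\zeta\in S:\operatorname{Re}(\zeta-w)\le a\}$.

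**Lemma 9.** *Let $0<\sigma\le\sigma_0$. Let $K^\circ$ be a closed operator with resolvent $R^\circ$ and an isolated, algebraically simple eigenvalue $\zeta^\circ$, where $|\zeta^\circ|\le\sigma_0/2$. Put $S'=S(\zeta^\circ,3\sigma/4)$ and $D=\{|\zeta-\zeta^\circ|<\sigma/4\}$. Suppose that*

$$\|R^\circ(\zeta)\|\le B/|\zeta-\zeta^\circ|\ \text{ on }S'\setminus\{\zeta^\circ\},\qquad\|\mathcal VR^\circ(\zeta)\|\le\varepsilon\ \text{ on }S'\setminus D,$$

*with $B\ge1$ and $6\varepsilon B^2\le1$. Then the spectrum of $K^\circ+\mathcal V$ in $S'$ is one algebraically simple eigenvalue $\zeta'$, and $|\zeta'-\zeta^\circ|\le\varepsilon B\sigma/2$. The resolvent $R'$ of $K^\circ+\mathcal V$ satisfies*

$$\|(\zeta'-\zeta)R'(\zeta)-(\zeta^\circ-\zeta)R^\circ(\zeta)\|\le6\varepsilon B^2\quad\text{on }S'.$$

*Proof.* On $S'\setminus D$, the Neumann series gives $\|R'-R^\circ\|\le2\varepsilon B/|\zeta-\zeta^\circ|$. The two Riesz projections for $\partial D$ therefore differ by at most $2\varepsilon B<1$, so both have rank one. Integrating $(\zeta-\zeta^\circ)(R'-R^\circ)$ over $\partial D$ gives $|\zeta'-\zeta^\circ|\le\varepsilon B\sigma/2$.

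The difference to be estimated is $(\zeta^\circ-\zeta)(R'-R^\circ)+(\zeta'-\zeta^\circ)R'$. Its norm is at most $2\varepsilon B+4\varepsilon B^2$ on $S'\setminus D$. It extends analytically to $D$, where the maximum principle applies. ∎

### The induction

Define $\rho$ by $18^3\rho^\nu=1/2$, and let $\sigma_l=\sigma_0\rho^l$. We claim that $K_{\sigma_l}$ has an algebraically simple eigenvalue $\zeta_l=O(g)$ such that

$$J_l(\zeta)=(\zeta_l-\zeta)R_{\sigma_l}(\zeta)$$

is analytic on $S(\zeta_l,\sigma_l/2)$ and bounded there by $B_l=18^lB_0$.

For $l=0$, apply Lemma 9 to $K^\circ=K_p+H_f$ on $\mathcal H_{\sigma_0}$, with $\zeta^\circ=0$, $\sigma=\sigma_0$ and $\mathcal V=I_{\sigma_0}$. By (4.1) and (4.6), its hypotheses hold with $B=O(1)$ and $\varepsilon=O(g)$. Put $B_0=2B$. The lemma also gives $J_0(\zeta)\Psi_\theta=\Psi_\theta+O(g)$.

For the step from $l$ to $l+1$, let $\zeta\in S(\zeta_l,3\sigma_{l+1}/4)$ with $\zeta\ne\zeta_l$. By (4.6), Lemma 8 applies to the shell $[\sigma_{l+1},\sigma_l)$ with $B=9B_l$ and $d=|\zeta-\zeta_l|$. Lemma 9 then applies with $\sigma=\sigma_{l+1}$ and $\varepsilon=CgB_l\sigma_l^\nu/\rho$, because

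$$6\varepsilon B^2\le Cg\,(18^3\rho^\nu)^l=Cg\,2^{-l}.$$

It gives $\|J_{l+1}\|\le9B_l+1\le B_{l+1}$, and

$$|\zeta_{l+1}-\zeta_l|\le Cg2^{-l}\sigma_{l+1},\qquad\|J_{l+1}(\zeta)-(\zeta_l-\zeta)R^\circ(\zeta)\|\le Cg2^{-l}. \tag{5.1}$$

Since $S(\zeta_{l+1},\sigma_{l+1}/2)\subset S(\zeta_l,3\sigma_{l+1}/4)$, the induction closes.

### The limit

By (5.1), $\zeta_l\to\zeta_*=O(g)$, with $|\zeta_*-\zeta_l|\le Cg\sigma_{l+1}$. All the preceding estimates therefore hold on $S_*=S(\zeta_*,0)$.

Let $\Psi$ be a unit vector in $\operatorname{Ran}P$. Put $\Xi=T\Psi_\theta$ and $\Xi'=T\Psi_{\bar\theta}$, so that $\langle\Xi',\Xi\rangle=1$ and $\Xi=\Psi_\theta+O(g)$. Let $\Xi_l$ be the orthogonal projection of $\Xi$ onto $\mathcal H_{\sigma_l}$. Since $a(k)\Xi=igq\,\Xi$ and $|q|\le C/\omega$,

$$\|\Xi-\Xi_l\|^2\le\int_{\omega<\sigma_l}\|a(k)\Xi\|^2dk\le Cg^2\sigma_l .$$

Together with (5.1), this gives $\|J_{l+1}\Xi_{l+1}-J_l\Xi_l\|\le Cg2^{-l}$. Hence $J_l(\zeta)\Xi_l$ converges uniformly on $S_*$ to a continuous function $w(\zeta)=\Xi+O(g)$.

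Fix $\zeta\in S_*$ with $d=|\zeta-\zeta_*|>0$. For large $l$ and all $r\ge0$ we have $|\zeta-r-\zeta_l|\ge(r+d)/3$. Apply Lemma 8 with $\sigma'=0$, $\sigma=\sigma_l$ and $B=3B_l$. Since $B_l^2\sigma_l^\nu\to0$, the point $\zeta$ lies in the resolvent set of $K$, and $R^\circ(\zeta)\to R_0(\zeta)$ in norm. Therefore

$$(\zeta_*-\zeta)R_0(\zeta)\Xi=w(\zeta)=\Xi+O(g). \tag{5.2}$$

The estimates on the resolvents hold in operator norm, so the same argument applies to the adjoints:

$$\big((\zeta_*-\zeta)R_0(\zeta)\big)^*\Xi'=\Xi'+O(g). \tag{5.3}$$

Let $\zeta\to\zeta_*$ in $(K-\zeta)w(\zeta)=(\zeta_*-\zeta)\Xi$. Since $K$ is closed and $w(\zeta_*)\ne0$, the point $\zeta_*$ is an eigenvalue of $K$. It is the only spectral point in $S_*$. Thus $\lambda_g=E+e^{-\theta}\zeta_*$ is the eigenvalue described in Theorem 2.

### The second-order estimate

Put $\mathsf F(\zeta)=\langle\Xi',R_0(\zeta)\Xi\rangle$. By (5.2), $(\zeta_*-\zeta)\mathsf F=1+O(g)$.

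The projection $Q=1-|\Xi\rangle\langle\Xi'|$ satisfies $Q\Xi=0$ and $Q^*\Xi'=0$. Hence (5.2) and (5.3) give

$$\frac{d\mathsf F}{d\zeta}-\mathsf F^2=\langle R_0^*\Xi',QR_0\Xi\rangle=O\big(g^2|\zeta-\zeta_*|^{-2}\big).$$

It follows that $\frac d{d\zeta}(1/\mathsf F)=-1+O(g^2)$ on $S_*\setminus\{\zeta_*\}$. Integrate from $\zeta_*$, where $1/\mathsf F$ tends to $0$. This gives $1/\mathsf F=(\zeta_*-\zeta)(1+O(g^2))$.

For $0<y\le\sigma_0/2$, the point $z=\lambda_g+iy$ corresponds to $\zeta=\zeta_*+ie^\theta y\in S_*$. For such $z$ with $\operatorname{Im}z>0$, formula (4.4) yields

$$F(z)=\frac{1+O(g^2)}{\lambda_g-z}. \tag{5.4}$$

Since $F$ has no singularity in the upper half-plane, $\gamma:=-\operatorname{Im}\lambda_g\ge0$.

We finish by comparing the two exponents, in the spirit of the uniqueness argument in [6]. Take $z=\operatorname{Re}\lambda_g+iy$ with $\gamma<y\le\sigma_0/4$, so that $|\lambda_g-z|\le2y$. Then (3.7) and (5.4) give $h_g-z=(\lambda_g-z)(1+O(g^2))$. Letting $y\downarrow\gamma$, we obtain

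$$|h_g-\lambda_g|\le Cg^2\gamma .$$

Consequently $|e^{-ith_g}-e^{-it\lambda_g}|\le Cg^2\gamma t\,e^{-\gamma t/2}\le Cg^2$. Theorem 2 follows from (1.1). ∎

## 6. Proof of Theorem 3

In this section $n$ is arbitrary. In Steps 1 and 2, $g$ is complex.

**Step 1: estimates on one scale.** Let $0<\sigma\le\sigma_0$, let $\zeta\in S$ satisfy $\operatorname{Re}\zeta\le\sigma/2$, and put $\Gamma=H_f+|\zeta|+\sigma\Lambda$. We use the weighted Neumann series of [4, 5].

By (3.1) and (4.3), after commuting derivatives to the left in the annihilation terms,

$$|\langle\varphi,I_\sigma\psi\rangle|\le C|g|\big(\|H_f^{1/2}\varphi\|\|\Lambda^{1/2}\psi\|+\|\Lambda^{1/2}\varphi\|\|H_f^{1/2}\psi\|\big)+C|g|^2\|\Lambda^{1/2}\varphi\|\|\Lambda^{1/2}\psi\|.$$

Thus $\|\Gamma^{-1/2}I_\sigma\Gamma^{-1/2}\|\le C|g|\sigma^{-1/2}$ when $|g|^2\le\sigma$.

Let $\bar P_\theta=1-P_\theta$. Interpolating between (4.1) and its adjoint, and using (4.6), we get on $\mathcal H_\sigma$

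$$\|\Gamma^{1/2}(K_p+H_f-\zeta)^{-1}\bar P_\theta\,\Gamma^{1/2}\|\le C .$$

If $|\zeta|\ge\sigma/4$, the factor $\bar P_\theta$ can be omitted.

The Neumann series therefore converge for $|g|^2\le c_0\sigma$, where $c_0>0$ is a small fixed constant. In particular,

$$\|R_\sigma(\zeta)\|\le C/|\zeta|\qquad(\zeta\in S,\ \operatorname{Re}\zeta\le\sigma/2,\ |\zeta|\ge\sigma/4). \tag{6.1}$$

Moreover, the reduced resolvent $\bar R_\sigma=(\bar P_\theta(K_\sigma-\zeta)\bar P_\theta)^{-1}\bar P_\theta$ is analytic in $(\zeta,g)$ for $|\zeta|\le\sigma/2$, with $\|\Gamma^{1/2}\bar R_\sigma\Gamma^{1/2}\|\le C$. On this disc define

$$M_\sigma=P_\theta I_\sigma P_\theta-P_\theta I_\sigma\bar R_\sigma I_\sigma P_\theta,\qquad Y_\sigma=P_\theta-\bar R_\sigma I_\sigma P_\theta .$$

We have $P_\theta I_\sigma P_\theta=O(|g|^2)$, and $\Gamma^{1/2}P_\theta$ and $P_\theta\Gamma^{1/2}$ are $O(\sigma^{1/2})$. Hence $\|M_\sigma\|\le C|g|^2$. By (4.2), conjugation with $(-1)^{\mathcal N}$ replaces $g$ by $-g$, so $M_\sigma$ is even in $g$. Wherever $R_\sigma$ exists on the disc, the Schur complement formula gives

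$$P_\theta R_\sigma P_\theta=(M_\sigma-\zeta)^{-1},\qquad R_\sigma P_\theta=Y_\sigma(M_\sigma-\zeta)^{-1}. \tag{6.2}$$

**Step 2: comparing scales.** By (6.1) and (4.6), Lemma 8 applies with $B=O(1)$ and $d=|\zeta|$ in each of the following cases:

* (a) $\sigma'=\sigma/2$ and $|\zeta|=\sigma/4$;
* (b) $\sigma'=0$, $\zeta\in S$, $\operatorname{Re}\zeta\le0$ and $|\zeta|\ge\sigma/4$.

In both cases $R_{\sigma'}=R^\circ-R^\circ\mathcal VR^\circ+O(|g|^2\sigma^{2\nu-1})$. The compression of $\mathcal V$ to $\mathcal H_\sigma$ comes only from the terms $g^2\Phi_{\rm sh}^2$, so it is $O(|g|^2\sigma^2)$. Therefore

$$\|R_{\sigma'}-R^\circ\|\le C|g|\sigma^{\nu-1},\qquad\|P_\theta(R_{\sigma'}-R_\sigma)P_\theta\|\le C|g|^2\sigma^{2\nu-1}. \tag{6.3}$$

Consider case (a) with $|g|^2\le c_0\sigma/2$. Both $M_\sigma-\zeta$ and $M_{\sigma/2}-\zeta$ are $O(\sigma)$, so (6.2) and (6.3) give

$$\|M_{\sigma/2}-M_\sigma\|\le C|g|^2\sigma^{1+2\nu},\qquad\|Y_{\sigma/2}-Y_\sigma\|\le C|g|\sigma^\nu .$$

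By the maximum principle, these bounds hold for all $|\zeta|\le\sigma/4$.

The function $g^{-2}(M_{\sigma/2}-M_\sigma)$ is analytic in $(\zeta,g^2)$ on a polydisc with both radii proportional to $\sigma$. The Schwarz lemma gives

$$g^{-2}(M_{\sigma/2}-M_\sigma)=D_\sigma+O\big(\sigma^{2\nu}(|\zeta|+|g|^2)\big),$$

where $D_\sigma=O(\sigma^{1+2\nu})$ does not depend on $\zeta$ or $g$. Likewise, $g^{-2}M_{\sigma_0}$ is constant up to $O(|\zeta|+|g|^2)$, and $Y_{\sigma_0}=P_\theta+O(|g|)$.

Now sum over the dyadic scales. There is a matrix $M$, independent of $\zeta$, $g$ and $\sigma$, such that

$$M_\sigma=g^2M+O(|g|^2\sigma),\qquad Y_\sigma=P_\theta+O(|g|) \tag{6.4}$$

whenever $\sigma=2^{-l}\sigma_0$, $|\zeta|\le\sigma/2$ and $|g|^2\le c_0\sigma$.

**Step 3: the physical resolvent.** Let $g$ be real, and let $z=E+iy$ with $g^2/c_0\le y\le\sigma_0/2$. Choose $\sigma=2^{-l}\sigma_0$ with $\sigma/4\le y\le\sigma/2$. The point $\zeta=ie^\theta y$ and the ray to its left are covered by case (b).

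From (6.1)–(6.4), and the same estimates for the adjoints, we get

$$R_0=O(1/y),\qquad \bar P_\theta R_0P_\theta=O(g/y),\qquad P_\theta R_0\bar P_\theta=O(g/y),$$

$$P_\theta R_0P_\theta=(M_\sigma-\zeta)^{-1}+O(g^2/y).$$

Also $(T-1)P_\theta$ and $P_\theta(T^*-1)$ are $O(g)$, while $P_\theta(T^{\pm1}-1)P_\theta=O(g^2)$. Hence

$$P_\theta T^*R_0TP_\theta=(M_\sigma-\zeta)^{-1}+O(g^2/y).$$

Identify $\operatorname{Ran}P$ with $\operatorname{Ran}P_\theta$ by dilation, and define $Z=-e^{-\theta}M$. Then (4.4) and (6.4) yield

$$F(z)\,(E-g^2Z-z)=1+O(g^2), \tag{6.5}$$

uniformly for $g^2/c_0\le y\le\sigma_0/2$.

To identify $Z$, fix $y$ and let $g\to0$. The resolvent expansion gives

$$F(z)=(E-z)^{-1}+g^2(E-z)^{-2}Z(y)+o(g^2).$$

Comparison with (6.5) shows that $\|Z(y)-Z\|\le Cy$. Thus $Z$ is the limit in Theorem 3.

Next take $y=g^2/c_0$. By (3.7) and (6.5),

$$(h_g-z)^{-1}(E-g^2Z-z)=1+O(g^2).$$

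Since $E-g^2Z-z=O(g^2)$, it follows that $h_g=E-g^2Z+O(g^4)$.

Finally, $\|e^{-ith_g}\|\le2$ by (1.1), so Duhamel's formula gives

$$\|e^{-ith_g}-e^{-it(E-g^2Z)}\|\le Cg^4\int_0^t\|e^{iug^2Z}\|\,du .$$

The integrand is at most $1$, because $\operatorname{Im}Z\ge0$. If all eigenvalues of $Z$ have positive imaginary part, the integrand is at most $Ce^{-cg^2u}$, and the right side is $O(g^2)$. Together with (1.1), this proves Theorem 3. ∎
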